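\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\logit}{logit}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{The edge of the $q^{\mathrm{Volume}}$ lozenge tiling model for all hexagons and all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
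We determine exactly when the edge of a $q^{\mathrm{Volume}}$-distributed lozenge tiling of a hexagon is described by the Airy line ensemble. As the number of paths grows, the other two side lengths, the parameter $q>0$ and the point of observation may vary arbitrarily. We attach an explicit length $\chi$ to each point of the arctic curve, and prove that the extreme paths converge to the Airy line ensemble, uniformly on compact sets, if and only if $\chi\to\infty$. If $\chi$ stays bounded, no rescaling of the extreme path has a continuous limit law. No condition on the curvature is needed. At a point where the arctic curve has contact of order $m\ge3$ with its tangent, the flat window has size exactly $N^{-2/(3m)}$. This shows that the exponent $2/9$ of Barhoumi and Duits is sharp, and confirms their prediction at the critical value of $q$. The main tool is an Airy approximation of the $q$-Hahn polynomials that is uniform in all parameters.
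\end{abstract}

\maketitle

\section{Introduction}

This paper concerns lozenge tilings of a hexagon with sides $N,S,R,N,S,R$. Such a tiling is a picture of a plane partition in an $N\times S\times R$ box, and we give it probability proportional to $q^{\mathrm{Volume}}$, where $q>0$. A large random tiling is frozen near the corners of the hexagon and disordered inside the \emph{arctic curve}. This curve was found in \cite{CLP} for $q=1$ and in \cite{KO,BGR} for general $q$. We study the fluctuations around it.

For $q=1$ and a hexagon of fixed proportions, these fluctuations are well understood. The Tracy--Widom law was obtained in \cite{BKMM}, the extended Airy kernel in \cite{Pe}, and the Airy line ensemble, for general polygons, in \cite{AH}. Unboxed $q^{\mathrm{Volume}}$ plane partitions were treated in \cite{FS}.

Our starting point is the work of Barhoumi and Duits \cite{BD}. They take $N=S=R$ and $q^{\pm1}=\ee^{c/2N}$ with $c$ fixed, and prove convergence to the extended Airy kernel at a fixed point of the arctic curve. They also show that the curve has inflection points when $c$ is large. There the limit carries no parabola, and this remains true at distance $N^{\delta-1/3}$ along the tangent for $\delta<1/9$. More recently, Huang, Xu and Xu \cite{HXX} proved convergence to the Airy line ensemble at regular square-root edges for a large class of Markov chains. Their examples include $q$-deformed tilings.

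These results on the hexagon all concern a fixed macroscopic picture, in which the fluctuations have order $N^{1/3}$. The model has five parameters, namely three sides, $q$, and the position along the curve. One would like to know the whole set of directions in this parameter space along which the Airy limit appears. Dauvergne, Nica and Vir\'ag \cite{DNV} answered this question for non-intersecting Bernoulli walks, which arise from the case $q=1$ by sending $S$ and $R$ to infinity. We answer it for the $q^{\mathrm{Volume}}$ hexagon. The form of our criterion is modelled on theirs.

We use no contour integrals. As in \cite{BGR}, the correlation kernel is expressed through the eigenvectors of a difference operator. The idea of obtaining limits of kernels from limits of such operators is due to Olshanski \cite{Ol}. It was applied heuristically to the Airy kernel in \cite{Ol,BO}, and rigorously to differential operators in \cite{Bo}. Two further ingredients are needed here. The first is a set of inequalities which bound every error term by one small parameter (Lemma~\ref{lem:small}). The second is a way to normalize the individual eigenvectors (Section~\ref{sec:norm}), which gives access to several times at once.

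\subsection{General set-up}
Let $T=S+R$. A tiling is encoded by $N$ paths $L_1>\dots>L_N$ from $\{0,\dots,T\}$ to $\Z+\hf$, with steps $0$ or $1$ and with
\[
L_i(0)=N-i+\hf,\qquad L_i(T)=S+N-i+\hf .
\]
We interpolate the paths linearly. The probability of a configuration is proportional to
\[
q^{\sum_{i,t}L_i(t)},\qquad q=\ee^{-\eps},\quad \eps\in\R .
\]
We only discuss the top paths. The volume is symmetric in the three sides, and a rotation by $180^\circ$ exchanges $q$ and $q^{-1}$. So each of the six arcs of the arctic curve is the top arc for some ordering of the sides and some choice of $q^{\pm1}$.

The Airy line ensemble $\mathcal A_1>\mathcal A_2>\cdots$ is the stationary determinantal process with kernel
\[
\mathsf A(s_1,\xi_1;s_2,\xi_2)=
\begin{cases}
\ \ \int_{-\infty}^0 \ee^{(s_2-s_1)\lambda}\Ai(\xi_1-\lambda)\Ai(\xi_2-\lambda)\dd\lambda,& s_1\le s_2,\\[3pt]
-\int_0^{\infty} \ee^{(s_2-s_1)\lambda}\Ai(\xi_1-\lambda)\Ai(\xi_2-\lambda)\dd\lambda,& s_1> s_2 .
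\end{cases}
\]
Its curves are continuous and strictly ordered \cite[Theorem 3.1]{CH}. The symbol $\Rightarrow$ denotes convergence in law of any fixed number of curves, uniformly on compact sets.

We write
\[
\omega(k)=\ee^{\eps k/2},\qquad \qn k=\frac{\omega(k)-\omega(-k)}{\eps},\qquad \ct k=\frac{\eps}{2}\coth\frac{\eps k}{2}=\frac{\mathrm d}{\mathrm dk}\log\qn k .
\]
All formulas extend to $\eps=0$ by continuity. For $k>0$ the function $\ct$ is decreasing, and
\[
\max(1/k,|\eps|/2)\le\ct k\le 1/k+|\eps|/2 .
\]
We will often use the identities
\begin{gather}
\qn{k+l}=\omega(k)\qn l+\omega(-l)\qn k=\qn k\qn l(\ct k+\ct l),\label{I1}\\
\qn k\qn l-\qn n\qn{k+l-n}=\qn{k-n}\qn{l-n}.\label{I2}
\end{gather}

\section{Statement of Results}

We first describe the arctic curve and the scales attached to it. We then state the asymptotics of the polynomials, and finally the results on tilings.

\subsection{The arctic curve}
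The hexagon consists of the points $(t,y)$ with $0\le t\le T$ at which the four distances
\[
u_1=t+N-y,\qquad u_2=S+N-y,\qquad d_1=y,\qquad d_2=y+R-t
\]
are non-negative. Their sum is $M:=T+2N$. Put
\begin{gather*}
B=\omega(-d_1-d_2)\qn{u_1}\qn{u_2},\qquad D=\omega(u_1+u_2)\qn{d_1}\qn{d_2},\qquad a=\sqrt{BD},\\
Z=\omega(u_1+u_2-d_1-d_2)^{1/2},\qquad \mu=\qn N\qn{N+T}.
\end{gather*}

\begin{proposition}\label{prop:curve}
There are $0<t_-<S<t_+<T$ such that the equation $\sqrt D-\sqrt B=\sqrt\mu$ has a solution $y=\gamma(t)$ with $u_i,d_i>0$ exactly when $t\in(t_-,t_+)$. The solution is unique and analytic. Its slope $p=\gamma'$ lies in $(0,1)$, and $\gamma''<\eps p(1-p)$. The numbers $\chi,\tau>0$ defined by
\begin{equation}\label{eq:scales}
\chi^3=\frac{p^2(1-p)^2}{2\left(\eps p(1-p)-\gamma''\right)},\qquad \tau=\frac{2\chi^2}{p(1-p)}
\end{equation}
satisfy, with $B,D,Z$ evaluated at $(t,\gamma(t))$,
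\begin{equation}\label{eq:chi}
\chi^3=\frac{BD}{Z\sqrt{\mu\qn t\qn{T-t}\qn S\qn R}} .
\end{equation}
\end{proposition}

The graph of $\gamma$ is the top arc of the arctic curve, and $t_\pm$ are its turning points. For $t\notin(t_-,t_+)$ we set $\chi(t)=0$ and $\gamma(t)=N+\min(t,S)$, which is the top of the hexagon.

The quantity $\eps p(1-p)$ is the second derivative of the mean trajectory of a single unconstrained path of slope $p$. Thus $\chi$ depends on the curvature \emph{relative to a free path}. This relative curvature never vanishes, even at an inflection point.

\subsection{Asymptotics of the $q$-Hahn functions}
For integer $t$, let $\Omega_t$ be the set of sites $y\in\Z+\hf$ with $u_i,d_i>0$. It has $N+\min(t,T-t,S,R)$ elements. Let $J_t$ be the symmetric tridiagonal matrix on $\Omega_t$ with
\[
J_t(y,y)=\big(B+D+\qn{\hf}^2Z^2\big)(t,y),\qquad J_t(y,y+1)=-a(t,y+\hf).
\]
Let $f^t_0,f^t_1,\dots$ be its orthonormal eigenvectors, ordered by increasing eigenvalue and positive at the top site. We set $f_n^t=0$ for $n\ge|\Omega_t|$. The next proposition is a form of \cite[Theorem 7.5]{BGR}.

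\begin{proposition}\label{prop:kernel}
The eigenvalues of $J_t$ are $\mu_n=\qn{n+\hf}\qn{M-n-\hf}$ for $0\le n<|\Omega_t|$, and the $f^t_n$ are orthonormal $q$-Hahn functions. For $s\le t$ put
\[
G_n(s,t)=\prod_{r=s}^{t-1}\Big(1-\frac{\mu_n-\mu}{\qn{r+\hf}\qn{T-r-\hf}}\Big)^{1/2}.
\]
Then the points $(t,L_i(t))$ form a determinantal process with kernel
\[
K(s,x;t,y)=
\begin{cases}
\ \ \sum_{n<N}G_n(s,t)^{-1}f_n^s(x)f_n^t(y),& s\le t,\\[2pt]
-\sum_{n\ge N}G_n(t,s)f_n^s(x)f_n^t(y),& s>t .
\end{cases}
\]
\end{proposition}

From now on $N\to\infty$, possibly along a subsequence. This is clearly necessary for a limit with infinitely many curves. The integers $S,R\ge1$ and $0\le t\le T$, and the number $q>0$, depend on $N$ in an \emph{arbitrary} way. Put
\[
\kappa=\frac{2\qn t\qn{T-t}}{\tau\qn T}.
\]

\begin{theorem}\label{thm:poly}
If $\chi(t)\to\infty$, then $\kappa\to\infty$, and for every $A>0$
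\[
\frac1\kappa\sum_{|n-N|\le A\kappa}\ \sup_{y\ge\gamma(t)-A\chi}\left|\sqrt{\chi\kappa}\,f_n^t(y)-\Ai\Big(\frac{y-\gamma(t)}{\chi}-\frac{n-N}{\kappa}\Big)\right|^2\longrightarrow0 .
\]
\end{theorem}

\subsection{Asymptotics of the tilings}
Below, $\chi$ and $\tau$ without an argument are evaluated at $t$.

\begin{theorem}\label{thm:kernel}
Suppose $\chi(t)\to\infty$. Fix $s_1,s_2\in\R$, let $t_j=\lfloor t+\tau s_j\rfloor$, and write $y_j=\gamma(t_j)+\chi\xi_j\in\Z+\hf$. Then, uniformly for bounded $\xi_1,\xi_2$,
\[
\chi K(t_1,y_1;t_2,y_2)=\mathsf A(s_1,\xi_1;s_2,\xi_2)+o(1).
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\chi(t)\to\infty$.
\item $\max_y\P(L_1(t)=y)\to0$.
\item Some affine rescaling of $L_1(t)$ converges in law to the GUE Tracy--Widom distribution.
\item $t\in(t_-,t_+)$ for large $N$, and
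\[
\Big(\frac{L_i(t+\tau s)-\gamma(t+\tau s)}{\chi}\Big)_{i\ge1,\ s\in\R}\ \Rightarrow\ \big(\mathcal A_i(s)\big)_{i\ge1,\ s\in\R}.
\]
\end{enumerate}
Moreover, let $t^{(1)}<\dots<t^{(k)}$ each satisfy (a), and suppose that $(t^{(j+1)}-t^{(j)})/\tau(t^{(j)})\to\infty$ for each $j<k$. Then the $k$ rescaled ensembles converge jointly to independent Airy line ensembles.
\end{theorem}

\begin{remark}
Formula \eqref{eq:chi} makes the criterion easy to apply. Here are three examples outside the fixed macroscopic setting.
\begin{enumerate}[(i)]
\item \emph{Degenerate hexagons.} If $q=1$ and $S=R=t$, then $\chi^3=S^2/(16\sqrt{N(N+2S)})$. The Airy limit holds exactly when $N=o(S^2)$.
\item \emph{Near a turning point.} If $S/N$, $R/N$ and $N\eps$ are fixed and $t_-<t\le S$, then $\chi^3\asymp u_1\asymp(t-t_-)^2/N$. The Airy limit holds exactly when $(t-t_-)/\sqrt N\to\infty$.
\item \emph{Strong tilt.} Let $S=R=t=N$, $b=\cosh\eps N$ and $g=\sqrt{(2b+1)(b-1)/2}$. Then $Z=b-g\operatorname{sgn}\eps$ and $\chi^3=(b-1)/(16|\eps|gZ)$. For $q<1$ the Airy limit holds exactly when $\eps\to0$. For $q>1$ it holds exactly when $|\eps|\ee^{|\eps|N}\to0$.
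\end{enumerate}
\end{remark}

We now return to inflection points. Suppose that $S/N$, $R/N$ and $N\eps$ do not depend on $N$. Then $\gamma(Nx)=N\Gamma(x)$, $\chi(Nx)=N^{1/3}\chi_1(x)$ and $\tau(Nx)=N^{2/3}\tau_1(x)$, for fixed functions $\Gamma,\chi_1,\tau_1$.

\begin{corollary}\label{cor:infl}
Let $x_*$ be an interior point of the arc and let $\Gamma_*$ be the tangent line there. Suppose that $\Gamma(x)-\Gamma_*(x)\sim C_*(x-x_*)^m$ as $x\to x_*$, with $C_*\ne0$ and $m\ge3$. Let $t=\lfloor N(x_*+h_N)\rfloor$, where $h_N\to0$. If $N^{2/(3m)}h_N\to z\in\R$, then
\[
\frac{L_i(t+\tau s)-N\Gamma_*\big((t+\tau s)/N\big)}{\chi}\ \Rightarrow\ \mathcal A_i(s)+\frac{C_*z^m}{\chi_1(x_*)} .
\]
If $N^{2/(3m)}|h_N|\to\infty$, the absolute value of the left side tends to infinity in probability.
\end{corollary}

\begin{remark}
After a rotation by $180^\circ$, the setting of \cite{BD} is $S=R=N$ and $\eps=c/2N$, with $h_N$ of order $N^{\delta-1/3}$. Let $\cosh(c_*/2)=1+\sqrt3$. The computation in \cite[Section 6]{BD} shows that the curvature has a simple zero at each inflection point when $c>c_*$, and a double zero when $c=c_*$. These are the cases $m=3$ and $m=4$. So the range $\delta<1/9$ proved in \cite{BD} is sharp. At $c=c_*$ the exact range is $\delta<1/6$, as predicted there. In both cases the corollary also gives the limit at the threshold.
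\end{remark}

\subsection{Overview of the rest of the paper}
Section~\ref{sec:alg} proves Proposition~\ref{prop:kernel}. Section~\ref{sec:geom} proves Proposition~\ref{prop:curve} and the inequalities on which all uniform estimates rest. Theorem~\ref{thm:poly} is proved in Section~\ref{sec:poly}, Theorem~\ref{thm:kernel} in Section~\ref{sec:ker}, and Theorem~\ref{thm:main} and its corollary in Section~\ref{sec:main}.

\section{Proof of Proposition \ref{prop:kernel}}\label{sec:alg}

\subsection{The difference operator}
We may write
\begin{equation}\label{eq:BD}
B=\eps^{-2}\omega(-M)(\ee^{\eps u_1}-1)(\ee^{\eps u_2}-1),\qquad D=\eps^{-2}\omega(M)(1-\ee^{-\eps d_1})(1-\ee^{-\eps d_2}).
\end{equation}
Fix $t$, and put $B_*(y)=\omega(1)B(y+\hf)$ and $D_*(y)=\omega(-1)D(y-\hf)$. On $\Omega_t$, the function $B_*$ decreases and vanishes at the top site, while $D_*$ increases and vanishes at the bottom site. We have $B_*(y)D_*(y+1)=a(y+\hf)^2$. Expanding \eqref{eq:BD} gives
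\begin{equation}\label{eq:diag}
J_t(y,y)=B_*(y)+D_*(y)+\qn{\hf}\qn{M-\hf}.
\end{equation}
Define a positive weight $\mathsf w$ by $\mathsf w(y+1)/\mathsf w(y)=B_*(y)/D_*(y+1)$. For $f=\sqrt{\mathsf w}\,Q$, the equation $J_tf=\mu_nf$ becomes, by \eqref{I2},
\begin{equation}\label{eq:hahn}
B_*(y)\big(Q(y)-Q(y+1)\big)+D_*(y)\big(Q(y)-Q(y-1)\big)=\qn n\qn{M-1-n}\,Q(y).
\end{equation}
This is the difference equation \cite[(14.6.5)]{KLS} of the $q$-Hahn polynomial $Q_n(q^{-x};\alpha,\beta,\mathsf N|q)$, with
\[
x=y-\hf,\qquad \alpha=q^{-S-N},\qquad\beta=q^{-R-N},\qquad\mathsf N=t+N-1 .
\]
For $n<|\Omega_t|$ we have $2n\le M-2$. So these polynomials have degree exactly $n$, and the $\mu_n$ are strictly increasing. This gives the spectrum. Note that $\mu_{N-1}<\mu<\mu_N$.

By \cite[(14.6.4)]{KLS}, the last coefficient in the recurrence of the monic polynomials in $q^{-x}$ is $A_{n-1}C_n$, where
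\[
A_n=\frac{(1-q^{n-\mathsf N})(1-\alpha q^{n+1})(1-\alpha\beta q^{n+1})}{(1-\alpha\beta q^{2n+1})(1-\alpha\beta q^{2n+2})},\qquad
C_n=-\frac{\alpha q^{n-\mathsf N}(1-q^n)(1-\alpha\beta q^{n+\mathsf N+1})(1-\beta q^n)}{(1-\alpha\beta q^{2n})(1-\alpha\beta q^{2n+1})}.
\]
We use instead the variable $X=(Z^{-1}-1)/\eps$. It is an affine function of $q^{-x}$, and $\partial_yX=1/Z>0$. Then $f_n^t/\sqrt{\mathsf w}$ is the orthonormal polynomial of degree $n$ in $X$ with positive leading coefficient. Hence $Xf_n=\mathfrak a_{n+1}f_{n+1}+\mathfrak b_nf_n+\mathfrak a_nf_{n-1}$ with $\mathfrak a_n>0$, and substitution gives
\begin{equation}\label{eq:rec}
\mathfrak a_{N+j}^2=\frac{\qn{t-j}\qn{T-t-j}\qn{S-j}\qn{R-j}\qn{N+j}\qn{N+T-j}}{\qn{T-2j-1}\qn{T-2j}^2\qn{T-2j+1}} .
\end{equation}

\subsection{The transfer matrices}
Let $U_t:\ell^2(\Omega_t)\to\ell^2(\Omega_{t+1})$ be the bidiagonal matrix with non-negative entries
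\[
U_t(y,y)^2=\omega(u_2-d_1)\qn{u_1+\hf}\qn{d_2-\hf},\qquad U_t(y+1,y)^2=\omega(u_1-d_2)\qn{d_1+\hf}\qn{u_2-\hf},
\]
where $u_i,d_i$ are evaluated at $(t,y)$. Give a path the product of these entries as its weight. Replacing the two steps (flat, up) by (up, flat) multiplies the weight by $q$. So the $U_t$ are transfer matrices for our model.

By \eqref{I1}, $\qn{T-t+N-1}=\omega(u_2-\hf)\qn{d_2-\hf}+\omega(\hf-d_2)\qn{u_2-\hf}$. Multiply the first term by the expansion \eqref{I1} of $\qn{t+N}=\qn{(u_1+\hf)+(d_1-\hf)}$, and the second term by that of $\qn{(u_1-\hf)+(d_1+\hf)}$. This gives
\[
\qn{t+N}\qn{T-t+N-1}=D_*(y)+U_t(y,y)^2+U_t(y+1,y)^2+B_*(y).
\]
Also $U_t(y+1,y)U_t(y+1,y+1)=a(y+\hf)$. Put $c_t^2=\qn{t+\hf}\qn{T-t-\hf}$. With \eqref{I2} and \eqref{eq:diag} we obtain the first of the identities
\[
U_t^*U_t=c_t^2-(J_t-\mu),\qquad U_tU_t^*=c_t^2-(J_{t+1}-\mu).
\]
The second is the same computation with the indices $1$ and $2$ exchanged.

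Hence $J_{t+1}U_t=U_tJ_t$ and $U_tf_n^t=\pm c_tG_n(t,t+1)f_n^{t+1}$. The sign is $+$, as one sees by evaluating $U_tf^t_n$ (if $t<S$) or $U_t^*f_n^{t+1}$ (if $t\ge S$) at the top site. Since $|\Omega_0|=|\Omega_T|=N$, the Lindstr\"om--Gessel--Viennot lemma and the Eynard--Mehta theorem \cite{EM} give the kernel
\[
-\mathbf 1_{s>t}\,(U_{s-1}\cdots U_t)(x,y)+\sum_{n<N}\frac{(U_{s-1}\cdots U_0f_n^0)(x)\,(U_t^*\cdots U_{T-1}^*f_n^T)(y)}{c_0\cdots c_{T-1}\,G_n(0,T)} .
\]
Expanding the first term in eigenvectors and conjugating by $c_0\cdots c_{s-1}$ gives $K$. \qed

\section{Preliminaries on the arctic curve}\label{sec:geom}

Define positive functions $v_i,w_i$ in the interior of the hexagon by
\[
v_i^2=\frac{\omega(u_i)}{\qn{u_i}}=\ct u_i+\frac\eps2,\qquad w_i^2=\frac{\omega(-d_i)}{\qn{d_i}}=\ct d_i-\frac\eps2 .
\]
They satisfy
\begin{equation}\label{eq:ode}
\frac{\mathrm d\log v_i^2}{\mathrm du_i}=-(v_i^2-\eps),\qquad \frac{\mathrm d\log w_i^2}{\mathrm dd_i}=-(w_i^2+\eps).
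\end{equation}
Put $v=v_1^2+v_2^2$, $w=w_1^2+w_2^2$, $\ell=v+w$ and $\Pi=v_1v_2w_1w_2$. Note that $\ell\ge2|\eps|$ and $v\ge2\eps$. Finally, put
\[
\sigma_0=v_1v_2-w_1w_2,\qquad\sigma_1=v_1w_2+v_2w_1,\qquad\sigma_2=v_1w_1+v_2w_2 .
\]
Then $\sqrt B=Z/(v_1v_2)$, $\sqrt D=Z/(w_1w_2)$ and $a=Z^2/\Pi$. Hence $F:=\sqrt D-\sqrt B=Z\sigma_0/\Pi$.

\subsection{Proof of Proposition \ref{prop:curve}}
From \eqref{eq:BD},
\[
\partial_yF=\hf\big(\sqrt D\,w+\sqrt B\,v\big)=\frac{Z\sigma_1\sigma_2}{2\Pi}>0,\qquad \partial_tF=-\frac{Zv_1w_2\sigma_2}{2\Pi}.
\]
At the bottom of a vertical section $F\le0$, and at the top $F=\sqrt D$. The value of $D$ at the top is $\omega(S-t)\qn{t+N}\qn{R+N}$ for $t\le S$, and $\omega(t-S)\qn{S+N}\qn{T-t+N}$ for $t\ge S$. It increases on $[0,S]$ and decreases on $[S,T]$. By \eqref{I1} and \eqref{I2}, it is below $\mu$ at $t=0,T$ and above $\mu$ at $t=S$. This gives $t_\pm$ and $\gamma$, with
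\[
p=v_1w_2/\sigma_1,\qquad 1-p=v_2w_1/\sigma_1 .
\]
Along the curve, $u_1'=-d_2'=1-p$ and $d_1'=-u_2'=p$. So \eqref{eq:ode} gives, with $\logit p=\log\frac p{1-p}$,
\[
(\logit p)'=\eps-\hf\big[(1-p)(v_1^2-w_2^2)+p(v_2^2-w_1^2)\big]=\eps-\frac{\sigma_0\sigma_2}{2\sigma_1}.
\]
Since $\sigma_0>0$ on the curve, $\gamma''<\eps p(1-p)$. Comparing with \eqref{eq:scales}, we get
\begin{equation}\label{eq:logit}
\chi^3=\frac{\Pi}{\sigma_0\sigma_1\sigma_2},\qquad(\logit p)'=\eps-\frac1{\tau\chi}.
\end{equation}

Next, $\sigma_0^2+\sigma_1^2=(v_1^2+w_1^2)(v_2^2+w_2^2)$ and $(Z/\Pi)^2=\qn{u_1}\qn{u_2}\qn{d_1}\qn{d_2}$. By \eqref{I1},
\[
(Z/\Pi)^2(\sigma_0^2+\sigma_1^2)=\qn{t+N}\qn{T-t+N}.
\]
In the same way $(Z/\Pi)^2(\sigma_0^2+\sigma_2^2)=\qn{S+N}\qn{R+N}$. By \eqref{I2}, on the curve
\begin{equation}\label{eq:three}
(Z\sigma_0/\Pi)^2=\mu,\qquad(Z\sigma_1/\Pi)^2=\qn t\qn{T-t},\qquad(Z\sigma_2/\Pi)^2=\qn S\qn R .
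\end{equation}
Together with \eqref{eq:logit}, this gives \eqref{eq:chi}. \qed

\subsection{A single small parameter}
On the curve, define
\[
E=\frac a{\chi^2},\qquad\rho=\sqrt{\frac D\mu}=\frac{v_1v_2}{\sigma_0}\ge1,\qquad\eta=\frac\rho\chi,\qquad\Theta=(1-p)(v_1^2+w_2^2)+p(v_2^2+w_1^2).
\]
The formulas above give
\begin{equation}\label{eq:E}
\frac E\chi=\partial_y(F^2)=\sqrt\mu\big(\sqrt D\,w+\sqrt B\,v\big),\qquad E=\frac{2\qn t\qn{T-t}}{\tau}=\kappa\qn T .
\end{equation}

\begin{lemma}\label{lem:small}
For all $N,S,R,q$ and all $t\in(t_-,t_+)$, the following hold.
\begin{enumerate}[(a)]
\item $\tau\Theta\le4\eta$ and $\chi^2\ell\le2\eta$.
\item $E\le\eta^2\mu$ and $1/\kappa\le\eta$.
\item $\kappa\ct k\le2\eta^2$ for $k\in\{t,T-t,S,R,N\}$.
\item If $\rho\ge4$, then $\eta^3\le9/N$.
\end{enumerate}
In particular $\eta\le\max\big(4/\chi,(9/N)^{1/3}\big)$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:logit},
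\[
\frac{\chi^3\Theta}{p(1-p)}=\frac{\Pi}{\sigma_0\sigma_2}\Big(\frac{v_1}{w_2}+\frac{w_2}{v_1}+\frac{v_2}{w_1}+\frac{w_1}{v_2}\Big)=\frac{v_1v_2+w_1w_2}{\sigma_0}\le2\rho .
\]
Both claims follow, since $\Theta\ge p(1-p)\ell$.

(b) First, $E/\mu\le D/(\chi^2\mu)=\eta^2$. Next, \eqref{I1} gives
\begin{gather}
\qn M=D(\ct d_1+\ct d_2)+B(\ct u_1+\ct u_2)=Dw+Bv+\eps(D-B),\label{eq:M1}\\
\qn M=\mu\big(\ct N+\ct(N+T)\big),\qquad\qn T=\mu\big(\ct N-\ct(N+T)\big).\label{eq:M2}
\end{gather}
On the curve, $D-B-\mu=2\sqrt{B\mu}$. Using $2\eps\le v$, we get
\[
\qn T\le\qn M-\eps\mu=Dw+Bv+2\eps\sqrt{B\mu}\le Dw+av=\rho E/\chi .
\]
This says that $1/\kappa\le\eta$.

(c) By \eqref{I1} and \eqref{eq:three},
\[
\kappa\big(\ct t+\ct(T-t)\big)=\frac{\Pi}{\chi^2\sigma_1^2}\le\frac1{4\chi^2}\le\frac{\eta^2}{4}.
\]
The same holds for $S$ and $R$, with $\sigma_2$ in place of $\sigma_1$. By \eqref{eq:M2}, $\kappa\ct N=E/\mu+\kappa\ct(N+T)\le\eta^2+\kappa\ct t$.

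(d) We have $D-B+\mu=2\sqrt{D\mu}$ and $\sqrt{B/D}=1-1/\rho$. By \eqref{eq:M2}, \eqref{eq:M1} and $2|\eps|\le\ell$,
\[
\frac{2\mu}N\ge\qn M-|\eps|\mu\ge B\ell-2|\eps|\sqrt{D\mu}\ge\ell D\Big[\Big(1-\frac1\rho\Big)^2-\frac1\rho\Big]\ge\frac5{16}\ell D .
\]
Thus $\rho^2\ell\le32/(5N)$, and $\eta^3=\rho^2(Dw+av)/a\le\frac43\rho^2\ell\le9/N$.
\end{proof}

\subsection{Slow variation}
By \eqref{eq:ode}, the logarithmic $y$-derivatives of $v_i$, $w_i$ and $Z$ are at most $\ell$ in absolute value. So $|\partial_y\ell|\le2\ell^2$. We conclude the following.
\begin{equation}\label{eq:slow}
\parbox{0.85\textwidth}{If $|y'-y|\,\ell(y)\le\frac14$, then $y'$ is inside the hexagon, and each of $v_i,w_i,Z,B,D,a,\partial_yF$ changes between $y$ and $y'$ by a factor $1+O(|y'-y|\ell)$.}
\end{equation}
Also $\partial_y^2a=O(a\ell^2)$ and $Z^2=a\Pi\le a\ell^2$. Hence, wherever $\ell\le\frac14$,
\begin{equation}\label{eq:Jdiag}
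J_t(y,y)=F^2+2a+O(a\ell^2)=F^2+a(y+\hf)+a(y-\hf)+O(a\ell^2).
\end{equation}
All implied constants here are absolute. There is a similar statement along the curve.

\begin{lemma}\label{lem:time}
Suppose $\chi(t)\to\infty$, and fix $A>0$. Then $\eps\tau\to0$, and $[t-A\tau,t+A\tau]\subset(t_-,t_+)$ for large $N$. On this interval, each of $p$, $1-p$, $\chi$, $\tau$, $E$, $\kappa$ and $\qn t\qn{T-t}$ varies by a factor $1+o(1)$.
\end{lemma}

\begin{proof}
We have $|\eps|\le\Theta$. By \eqref{eq:ode}, the logarithmic derivatives of $v_i,w_i,Z$ along the curve are at most $\Theta$ in absolute value. So those of $\sigma_1$, $\sigma_2$ and $\sigma_0=\sqrt\mu\,\Pi/Z$ are $O(\Theta)$. The same then holds for $\Theta$ and for all the listed quantities. In particular $(1/\Theta)'=O(1)$. Since $\tau\Theta\le4\eta\to0$, all these quantities vary by a factor $1+O(A\eta)$. The interval cannot reach $t_\pm$, because $v_1$ or $v_2$ is infinite there.
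\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

We drop the index $t$. The following barrier estimate holds for all values of the parameters.

\begin{lemma}\label{lem:decay}
Let $y_0$ be a site other than the top and bottom ones, and let $\theta>0$. Suppose that, at $y_0$,
\[
\ee^{2\theta}B_*\le D_*\qquad\text{and}\qquad J(y_0,y_0)-\mu_n\ge2\sqrt{B_*D_*}\cosh\theta .
\]
Then $f_n(y)>0$ and $f_n(y+1)\le\ee^{-\theta}f_n(y)$ for all sites $y\ge y_0$.
\end{lemma}

\begin{proof}
Let $h=\qn n\qn{M-1-n}$ and $r=\ee^\theta\sqrt{B_*(y_0)/D_*(y_0)}\le1$. The second hypothesis says that
\[
D_*(1-r)\ge h+B_*(1/r-1)
\]
at $y_0$. By the monotonicity of $B_*$ and $D_*$, this holds at every $y\ge y_0$.

Let $Q=f_n/\sqrt{\mathsf w}$. Suppose that $Q(y)>0$ and $B_*(y)Q(y+1)\le B_*(y)Q(y)/r$, which is true at the top site. Then \eqref{eq:hahn} gives
\[
D_*Q(y-1)\ge(B_*+D_*-h-B_*/r)Q(y)\ge rD_*Q(y).
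\]
By downward induction, $Q(y-1)\ge rQ(y)>0$ for all $y\ge y_0$. Therefore
\[
f_n(y+1)/f_n(y)\le r^{-1}\sqrt{B_*(y)/D_*(y+1)}\le\ee^{-\theta}. \qedhere
\]
\end{proof}

For the rest of this section, assume $\chi\to\infty$. By Lemma~\ref{lem:small}, $\eta\to0$ and $\kappa\to\infty$. Functions without an argument are evaluated at $y=\gamma$. We write
\[
y=\gamma+\chi\xi,\qquad\widehat J=(J-\mu)/E,\qquad\lambda_n=(\mu_n-\mu)/E .
\]

\subsection{The local operator}
The derivative of $\qn x\qn{M-x}$ is $\qn{M-2x}$. So Lemma~\ref{lem:small}(c) shows that all $n$ with $n-N=O(\kappa)$ lie in $[1,|\Omega_t|)$, and that for such $n$
\begin{equation}\label{eq:spacing}
\lambda_n-\lambda_{n-1}=\frac{1+o(1)}\kappa,\qquad\lambda_n=\frac{n-N}\kappa+o(1).
\end{equation}
For bounded $\xi$, \eqref{eq:slow} and \eqref{eq:E} give $F(y)=\sqrt\mu+\frac{E}{2\sqrt\mu}(\xi+o(1))$. Since $E/\mu\to0$, it follows that
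\begin{equation}\label{eq:linear}
F(y)^2=\mu+E(\xi+o(1)).
\end{equation}
Put $\nabla\psi(y)=\chi\,\frac{a(y+1/2)}{a}\big(\psi(y+1)-\psi(y)\big)$. We have $a\ell=E\chi^2\ell=o(E)$. So \eqref{eq:Jdiag} gives, uniformly for bounded $\xi$,
\begin{equation}\label{eq:local}
\widehat J\psi(y)=-\chi\big(\nabla\psi(y)-\nabla\psi(y-1)\big)+(\xi+o(1))\psi(y),\qquad \frac{a(y+\frac12)}{a}=1+o(1/\chi).
\end{equation}

\begin{lemma}\label{lem:shape}
Fix $A>0$. The following hold for large $N$.
\begin{enumerate}[(a)]
\item If $|\xi_0|\le A$ and $\lambda_n\le\xi_0-2$, then $f_n(y)>0$ and $f_n(y+1)\le\ee^{-1/\chi}f_n(y)$ for all sites with $\xi\ge\xi_0$.
\item There are $\nu_n>0$, not depending on $A$, such that uniformly for $|\lambda_n|\le A$ and $\xi\ge-A$,
\[
\sqrt{\chi\kappa}\,f_n(y)=\nu_n\big(\Ai(\xi-\lambda_n)+o(1)\ee^{-\xi/2}\big).
\]
\item $\sum_nf_n(y)^2/(1+\lambda_n^2)\le C_A/\chi$ for $|\xi|\le A$.
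\end{enumerate}
\end{lemma}

\begin{proof}
(a) We apply Lemma~\ref{lem:decay} with $\theta=1/\chi=\eta/\rho$, at the first site $y_0$ with $\xi\ge\xi_0$. Since $\chi\ell\le2\eta^2/\rho$, we have
\[
\ee^\theta\sqrt{B_*/D_*}=\ee^{\eta/\rho}(1-1/\rho)\big(1+O(\eta^2/\rho)\big)<1 .
\]
By \eqref{eq:Jdiag} and \eqref{eq:linear}, $J(y_0,y_0)-\mu_n-2\sqrt{B_*D_*}=E(\xi_0-\lambda_n+o(1))$. On the other hand, $2\sqrt{B_*D_*}(\cosh\theta-1)=E(1+o(1))$. So both hypotheses hold.

(b) Let $y_n$ be the first site with $\xi\ge\lambda_n+3$. Define $\nu_n$ by $\sqrt{\chi\kappa}f_n(y_n)=\nu_n\Ai(3)$, and let $\psi=f_n/f_n(y_n)$. By (a), $0<\psi(y)\le\ee^{-(y-y_n)/\chi}$ for $y\ge y_n$.

By \eqref{eq:local}, $\nabla\psi$ has bounded oscillation on $[y_n,y_n+\chi]$. It is therefore bounded there, because $\psi$ is. The discrete Gronwall inequality now bounds $\psi$ and $\nabla\psi$ on every bounded range of $\xi$. Take any subsequence along which $\lambda_n\to\lambda$. By Arzel\`a--Ascoli, a further subsequence of $\psi$ converges locally uniformly to a solution of $-\phi''+\xi\phi=\lambda\phi$. This solution is bounded at $+\infty$ and equals $1$ at $\lambda+3$, so it is $\Ai(\xi-\lambda)/\Ai(3)$. The exponential bound handles large $\xi$.

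(c) Let $\psi$ be any vector, and put $m=\chi^{-1/2}(\|\psi\|^2+\|\widehat J\psi\|^2)^{1/2}$. Take a window of length $3\chi$ around $y$. By \eqref{eq:local} and Cauchy--Schwarz, $\nabla\psi$ has oscillation $O(m)$ on the window. Each outer third of the window contains a site where $\psi=O(m)$. Summing the increments between these two sites shows that $\nabla\psi=O(m)$ somewhere, hence everywhere on the window. So $\psi(y)^2=O(m^2)$.

Now take $\psi=\sum_nf_n(y)f_n/(1+\lambda_n^2)$. Then both $\psi(y)$ and $\chi m^2$ equal the sum in (c), and the claim follows.
\end{proof}

\subsection{Normalization}\label{sec:norm}
It remains to show that $\nu_n$ is close to $1$. We first compute the average of $\nu_n^2$, and then the product $\nu_{n-1}\nu_n$.

\begin{lemma}\label{lem:avg}
The measures $\kappa^{-1}\sum_n\nu_n^2\delta_{\lambda_n}$ converge to Lebesgue measure on every bounded interval.
\end{lemma}

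\begin{proof}
Embed $\ell^2(\Omega_t)$ isometrically in $L^2(\R,\mathrm d\xi)$ as step functions with steps of length $1/\chi$. Extend $\widehat J$ by zero on the orthogonal complement. By \eqref{eq:local}, $\widehat J\phi\to\mathcal H\phi:=-\phi''+\xi\phi$ in $L^2$ for every $\phi\in C_c^\infty(\R)$.

The operator $\mathcal H$ is essentially self-adjoint on $C_c^\infty(\R)$. It is diagonalized by the unitary map $\phi\mapsto\widehat\phi$, where $\widehat\phi(\lambda)=\int\Ai(\xi-\lambda)\phi(\xi)\dd\xi$. Convergence on a core implies that $h(\widehat J)\to h(\mathcal H)$ strongly for every bounded continuous $h$ \cite[Theorems VIII.25 and VIII.20]{RS}. For continuous $h$ supported in $[-A,A]$, Lemma~\ref{lem:shape}(b) then gives
\[
\frac1\kappa\sum_nh(\lambda_n)\nu_n^2\big(\widehat\phi(\lambda_n)+o(1)\big)^2\longrightarrow\int h\,\widehat\phi^{\,2}\dd\lambda .
\]
Choose $\phi\ge0$, nonzero and supported in $(A,\infty)$. Then $\widehat\phi>0$ on $[-A,A]$, and the lemma follows.
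\end{proof}

Put $P_m(x,y)=\sum_{n<m}f_n(x)f_n(y)$ and $W=f_m(y+1)f_{m-1}(y)-f_{m-1}(y+1)f_m(y)$. The Christoffel--Darboux formula and Green's formula for $J$ both involve $W$:
\[
\big(X(y+1)-X(y)\big)P_m(y,y+1)=\mathfrak a_mW,\qquad(\mu_m-\mu_{m-1})\sum_{z>y}f_m(z)f_{m-1}(z)=a(y+\hf)W .
\]
Let $\lambda_m$ and $\xi$ be bounded. By \eqref{eq:rec}, Lemma~\ref{lem:small}(c) and \eqref{eq:chi},
\[
\mathfrak a_m\sim\frac{\sqrt{\mu\qn t\qn{T-t}\qn S\qn R}}{\qn T^2}=\frac{a^2}{Z\chi^3\qn T^2}=\frac{\kappa^2\chi}Z .
\]
Moreover $X(y+1)-X(y)\sim1/Z$, $\mu_m-\mu_{m-1}\sim E/\kappa$ and $a(y+\hf)\sim E\chi^2$. Eliminating $W$ and using Lemma~\ref{lem:shape}(b), we obtain
\begin{equation}\label{eq:CD}
\chi P_m(y,y+1)=\nu_{m-1}\nu_m\Big(\int_{\xi-\lambda_m}^\infty\Ai(x)^2\dd x+o(1)\Big).
\end{equation}

We first use this to control the low eigenvalues. Fix $A>0$ and $\Lambda>A+4$. By Lemma~\ref{lem:avg}, there is an $m$ with $\lambda_m\in[-\Lambda,-\Lambda+1]$ and $\nu_{m-1}\nu_m\le2$. Let $y_0$ be the first site with $\xi\ge-A-1$. By Lemma~\ref{lem:shape}(a), $f_n(y)^2\le f_n(y_0)f_n(y_0+1)$ for all $n<m$ and $y>y_0$. So \eqref{eq:CD} gives
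\begin{equation}\label{eq:low}
\limsup_{N\to\infty}\ \sup_{\xi\ge-A}\ \chi\sum_{\lambda_n<-\Lambda}f_n(y)^2\le2\int_{\Lambda-A-2}^\infty\Ai(x)^2\dd x .
\end{equation}
The right side tends to $0$ as $\Lambda\to\infty$.

Now let $m$ be any index with $\lambda_m$ bounded. By \eqref{eq:low}, Lemma~\ref{lem:shape}(b) and Lemma~\ref{lem:avg},
\[
\chi P_m(y,y+1)=\int_{-\infty}^{\lambda_m}\Ai(\xi-\lambda)^2\dd\lambda+o(1).
\]
This is the same integral as in \eqref{eq:CD}. Therefore $\nu_{m-1}\nu_m\to1$, uniformly for bounded $\lambda_m$. Combining this with Lemma~\ref{lem:avg} and \eqref{eq:spacing},
\[
\frac1\kappa\sum_{|\lambda_n|\le A}(\nu_n-\nu_{n-1})^2=\frac1\kappa\sum_{|\lambda_n|\le A}\big(\nu_n^2+\nu_{n-1}^2-2\nu_{n-1}\nu_n\big)\longrightarrow0 .
\]
The number $\sqrt{\nu_{n-1}\nu_n}=1+o(1)$ lies between $\nu_{n-1}$ and $\nu_n$. Hence $\kappa^{-1}\sum_{|\lambda_n|\le A}(\nu_n-1)^2\to0$. With Lemma~\ref{lem:shape}(b) and \eqref{eq:spacing}, this proves Theorem~\ref{thm:poly}. \qed

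\section{Proof of Theorem \ref{thm:kernel}}\label{sec:ker}

By Lemma~\ref{lem:time}, the results of Section~\ref{sec:poly} apply at $t_1$ and $t_2$, with the scales of $t$ up to factors $1+o(1)$. By the same lemma and \eqref{eq:E}, each factor of $G_n$ with $r=t+O(\tau)$ equals
\[
\big(1-(2+o(1))\lambda_n/\tau\big)^{1/2},
\]
where the $o(1)$ does not depend on $n$. Note that $\tau\ge8\chi^2\to\infty$. So for $s<s'$, the product $G_n=G_n(\lfloor t+\tau s\rfloor,\lfloor t+\tau s'\rfloor)$ satisfies
\begin{equation}\label{eq:G}
G_n=\ee^{-(s'-s)\lambda_n+o(1)}\ \ (\lambda_n\text{ bounded}),\qquad G_n\ge1\ \ (n<N),\qquad G_n\le\ee^{-(s'-s)\lambda_n/2}\ \ (n\ge N).
\end{equation}

Split the sums in Proposition~\ref{prop:kernel} at $|\lambda_n|=\Lambda$. By Theorem~\ref{thm:poly}, the part of $\chi K$ with $|\lambda_n|\le\Lambda$ is, up to $o(1)$, a Riemann sum for the corresponding part of $\mathsf A$. For the rest we use Cauchy--Schwarz.
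\begin{itemize}
\item If $s_1\le s_2$, the terms with $\lambda_n<-\Lambda$ are controlled by \eqref{eq:low}.
\item If $s_1>s_2$, the terms with $\lambda_n>\Lambda$ contribute at most $C\sup_{\lambda>\Lambda}(1+\lambda^2)\ee^{-(s_1-s_2)\lambda/2}$, by Lemma~\ref{lem:shape}(c).
\end{itemize}
Letting $N\to\infty$ and then $\Lambda\to\infty$ proves the theorem. \qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:infl}}\label{sec:main}

The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are immediate, since the Tracy--Widom law has no atoms. We prove (a)$\Rightarrow$(d) together with the independence statement, and then (b)$\Rightarrow$(a).

\subsection{Finite-dimensional distributions}
Assume (a). Theorem~\ref{thm:kernel} gives convergence of the rescaled point process at finitely many times, on bounded sets. By Lemma~\ref{lem:shape}(a), $\chi K(t_j,y;t_j,y)\le C\ee^{-2\xi}$ for $\xi\ge3$. So no particle escapes to $+\infty$, and the ordered particles converge in finite-dimensional distributions.

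Now consider $t^{(1)}<\dots<t^{(k)}$. By Lemma~\ref{lem:time}, the distance between any two of these times is much larger than the value of $\tau$ at either of them. Take an entry of $K$ linking two different windows, and multiply it by the geometric mean of the two values of $\chi$. By Cauchy--Schwarz, its square is at most a product of two sums, one for each window, of the form
\[
\chi\sum_n\min(G_n,G_n^{-1})f_n(y)^2 .
\]
For fixed $n$, all factors of $G_n$ lie on the same side of $1$. So we may discard all but $A\tau$ of them, keeping those next to the window in question. Then \eqref{eq:G} and the argument of Section~\ref{sec:ker} bound each sum by $C/A+o(1)$. Since $A$ is arbitrary, the limiting kernel is block diagonal. This gives independence.

\subsection{Tightness}
The argument uses the Gibbs property and follows the strategy of \cite{CH,DNV}.

Define $\widehat p(r)$ by $\logit\widehat p(r)=\logit p(t)+\eps(r-t)$, and let $\widehat\gamma(r)=\gamma(t)+\int_t^r\widehat p$. By \eqref{eq:logit} and Lemma~\ref{lem:time}, $(p-\widehat p)(t+\tau s)=-(s+o(1))p(1-p)/\chi$. Integrating, we get
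\[
(\gamma-\widehat\gamma)(t+\tau s)=-\chi(s^2+o(1))
\]
locally uniformly in $s$. It therefore suffices to prove tightness of the curves
\[
\mathcal L_i(s)=(L_i-\widehat\gamma)(t+\tau s)/\chi .
\]
Their finite-dimensional distributions converge to those of $\mathcal A_i(s)-s^2$.

Consider the walk with independent steps whose step from time $r$ to $r+1$ is Bernoulli with mean $\widehat p(r+\hf)$. Its bridges have weight proportional to $q^{\mathrm{area}}$. So, given everything except $L_i$ inside a time interval, $L_i$ is such a bridge conditioned to stay between its two neighbours. By the FKG inequality on the lattice of bridges lying below $L_{i-1}$, every decreasing event $\mathcal D$ satisfies
\begin{equation}\label{eq:FKG}
\P(\mathcal D\mid\text{the rest})\le\frac{\P_{\rm bridge}(\mathcal D)}{\P_{\rm bridge}(\text{the bridge stays below }L_{i-1})}.
\end{equation}

The mean of the walk follows $\widehat\gamma$ to within $1$, and each step has variance $p(1-p)(1+o(1))$. So the rescaled walk converges to Brownian motion of variance $2$. A sum of independent Bernoulli variables with variance $\sigma^2$ obeys the local limit theorem with error $O(\sigma^{-2})$, with an absolute constant; see \cite{Pi}. Hence the rescaled bridges converge to Brownian bridges, uniformly over bounded endpoint differences and over durations in a compact subset of $(0,\infty)$. In particular, fix $\theta,h>0$. For large $N$, such a bridge of duration between $h/2$ and $2h+o(1)$ stays within $\theta$ of its chord, except with probability at most $\zeta:=3\ee^{-\theta^2/(2h)}$.

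We argue by induction on $i$, with $\mathcal L_0=+\infty$. Cover a given compact interval by a mesh $s_j$ of rescaled integer times with spacing $h+o(1)$, and put $x_j=\mathcal L_i(s_j)$. Let $\mathcal G$ be the event that, for all $j$,
\[
|x_{j+1}-x_j|\le\theta\qquad\text{and}\qquad\mathcal L_{i-1}\ge x_j+10\theta\ \text{ on }[s_j,s_{j+2}].
\]
The curve $\mathcal L_{i-1}$ is tight, and the limiting curves are continuous and strictly ordered. So
\[
\lim_{\theta\to0}\ \limsup_{h\to0}\ \limsup_{N\to\infty}\ \P(\mathcal G^c)=0 .
\]

\emph{Downward excursions.} By \eqref{eq:FKG} on $[s_j,s_{j+1}]$, the probability that $\mathcal G$ holds and $\mathcal L_i$ drops below $x_j-2\theta$ on this interval is at most $\zeta/(1-\zeta)$.

\emph{Upward excursions.} Suppose there is a lattice time in $[s_j,s_{j+1})$ at which $\mathcal L_i\ge x_j+8\theta$, and let $s$ be the first one. Then $\mathcal L_i(s)=x_j+8\theta+o(1)$. Condition on $s$ and on everything except $\mathcal L_i$ in $(s,s_{j+2})$. We may assume that $|x_{j+2}-x_j|\le2\theta$ and that $\mathcal L_{i-1}\ge x_j+10\theta$ on $[s_j,s_{j+2}]$, since otherwise $\mathcal G$ fails. The chord then has height at least $x_j+3\theta-o(1)$ at $s_{j+1}$, and it stays more than $\theta$ below $\mathcal L_{i-1}$. By \eqref{eq:FKG}, the event $x_{j+1}\le x_j+\theta$, which $\mathcal G$ requires, has conditional probability at most $\zeta/(1-\zeta)$.

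So $\mathcal L_i$ oscillates by at most $11\theta$ on every mesh interval, except with probability $\P(\mathcal G^c)+O(\zeta/h)$. Since $\zeta/h\to0$ as $h\to0$, the curve $\mathcal L_i$ is tight. This proves (d) and the last statement of the theorem.

\subsection{Necessity}
Assume (b), and suppose that $\chi(t)\le C_0$ along a subsequence. We will derive a contradiction.

Clearly $0<t<T$, so $f_N\ne0$. By MacMahon's formula, the most likely tiling has probability at least $\prod_{j\ge1}(1-\ee^{-|\eps|j})^j$. Hence (b) forces $\eps\to0$.

At $y=\gamma$ we have $d_1,d_2\ge N$. This is direct if $t\notin(t_-,t_+)$. Otherwise it follows from \eqref{eq:BD}, because $d_i\le N+T$ and
\[
D>\mu=\eps^{-2}\omega(M)(1-\ee^{-\eps N})(1-\ee^{-\eps(N+T)}).
\]

Let $P(y)=\sum_{n<N}f_n(y)^2$ be the probability that the site $y$ is occupied. We claim that, along a further subsequence, the following hold with constants $C$ and $r$.
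\begin{enumerate}
\item[(U)] $P(y)\le C\ee^{-(y-\gamma)/2}$ for $y\ge\gamma$.
\item[(L)] There is a set $I$ of three consecutive sites in $[\gamma-r,\gamma]$ with $(\mathbf 1_I,(J-\mu)\mathbf 1_I)<0$.
\end{enumerate}

\emph{Case 1: $\min(u_1,u_2)\to\infty$ at $\gamma$.} Then $t\in(t_-,t_+)$ and $\ell\to0$. By Lemma~\ref{lem:small}(d), $\rho<4$ for large $N$, so $\sqrt{B/D}<\frac34$. Also $\partial_yF/\sqrt\mu\le\rho\ell\to0$. For $y=\gamma+j$ with $j$ bounded, \eqref{eq:slow}, \eqref{eq:Jdiag} and \eqref{eq:E} give
\[
a(y\pm\hf)\sim a,\qquad J(y,y)-\mu=2a+a\chi^{-3}(j+o(1)).
\]
For $j\le-C_0^3-1$, the diagonal entry is at most $a$. Then $(\mathbf 1_I,(J-\mu)\mathbf 1_I)\le3a-(4-o(1))a$, which gives (L). For $j\ge C_0^3+1$, it is at least $3a$. Then Lemma~\ref{lem:decay} applies to all $n<N$ with $\theta=\frac14$, because $\frac34\ee^{1/4}<1$. Since $P\le1$, this gives (U).

\emph{Case 2: $\min(u_1,u_2)$ is bounded at $\gamma$.} Then $\gamma$ is within a bounded distance of the top of the hexagon, so (U) is trivial. Let $r$ be a large constant, and let $y\in[\gamma-r,\gamma-r+3]$. For large $N$ we have $\ell(y)=O(1/r)$. By \eqref{eq:BD},
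\[
D(y)\le D(\gamma),\qquad D(y)\sim D(\gamma),\qquad B(\gamma)=O(1/r)B(y).
\]
The identity \eqref{eq:M1} holds at every point. With \eqref{eq:M2}, it gives $B(y)\le\qn M\min(u_1,u_2)=o(\mu)$.

If $D(\gamma)\le\mu/2$, then $B+D-\mu<0$ at $y$. Otherwise $B(y)=o(a(y))$. Moreover $\sqrt D\le\sqrt\mu+\sqrt B$ at $\gamma$, so
\[
D(y)-\mu\le D(\gamma)-\mu\le2a(\gamma)=O(r^{-1/2})\,a(y).
\]
In both cases \eqref{eq:Jdiag} gives $J(y,y)-\mu\le O(r^{-1/2})a(y)$. By \eqref{eq:slow}, $a(y\pm\hf)=(1+O(1/r))a(y)$. So (L) holds if $r$ is large. This proves the claim.

\smallskip
For every $k$ we have
\[
P(y)\le\P(L_1(t)\ge y)\le k\max_z\P(L_1(t)=z)+\sum_{z\ge y+k}P(z).
\]
By (b) and (U), $P(y)\to0$ whenever $y-\gamma$ stays bounded.

Let $y_1=\min I-1$, and let $J_I$ be the restriction of $J$ to $I$. Suppose $f_N$ were positive at all sites $y\ge y_1$. Then $J_If_N\ge\mu_Nf_N$ on $I$. Pairing with the positive ground state of $J_I$ shows that $J_I\ge\mu_N>\mu$, which contradicts (L). So the polynomial $f_N/\sqrt{\mathsf w}$ has a zero $X_*\ge X(y_1)$.

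Let $\psi$ be the unit vector proportional to $f_N/(X-X_*)$. It lies in the span of $f_0,\dots,f_{N-1}$. Hence $\psi^2\le P$ and $(\psi,(X-X_*)\psi)=0$. Therefore
\[
0\le\sum_y\frac{X(y)-X(y_1)}{\partial_yX(y_1)}\,\psi(y)^2=\sum_y\frac{\ee^{\eps(y-y_1)}-1}{\eps}\,\psi(y)^2 .
\]
By (U) and dominated convergence, the terms with $y\ge y_1$ contribute $o(1)$, and $\sum_{y\ge y_1}\psi(y)^2\to0$. For $y<y_1$ the coefficient is at most $-\hf$, because $\eps\to0$. So the sum is at most $-\hf+o(1)$. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:infl}}
Here $\chi\sim N^{1/3}\chi_1(x_*)\to\infty$, so Theorem~\ref{thm:main}(d) applies. Let $x=(t+\tau s)/N$. Then $x-x_*=h_N+O(N^{-1/3})$, locally uniformly in $s$. The difference between the two centerings, divided by $\chi$, is
\[
\frac{N\big(\Gamma(x)-\Gamma_*(x)\big)}{\chi}=(1+o(1))\frac{C_*}{\chi_1(x_*)}\Big(N^{\frac2{3m}}h_N+O\big(N^{\frac2{3m}-\frac13}\big)\Big)^m .
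\]
Since $m\ge3$, the $O$-term tends to zero. Both statements follow. \qed

\end{document}
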